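\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Coisotropic intersections without Floer homology]
{Coisotropic Intersections without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ginzburg's theorem on stable coisotropic
submanifolds of symplectically aspherical manifolds: such a submanifold
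has positive displacement energy and, if displaceable, carries a
leaf-wise loop of positive symplectic area. The area of the loop we find
is at most the energy of the displacing Hamiltonian.

The proof uses two classical facts about holomorphic curves, the
monotonicity lemma and Gromov's existence theorem for the perturbed
Cauchy--Riemann equation on the sphere. The rest is calculus. The main
observation is that a Hamiltonian with displaced support can be switched
on, if this is done slowly, without any increase of the action.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to give a simple proof of the main result
of Ginzburg's paper \cite{Gi1}. We obtain all three of its assertions
from a single inequality, and under fewer hypotheses.

\subsection{Displacement energy and the Liouville class}
A closed Lagrangian submanifold of $\R^{2n}$ cannot be moved off itself
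with arbitrarily little energy, and some loop on it bounds non-zero
symplectic area. Ginzburg showed in \cite[Theorem 2.7]{Gi1} that both
facts remain true for a coisotropic submanifold $M$ that is stable in
the sense of Bolle, \cite{Bo1,Bo2}. The ambient manifold $W$ in his
theorem is symplectically aspherical and either closed, or geometrically
bounded and wide. The theorem has three parts:
\begin{enumerate}
\item[(i)] the energy $\|H\|$ of a Hamiltonian displacing $M$ exceeds a
positive constant independent of $H$;
\item[(ii)] if $M$ is displaceable, some loop $\eta$, tangent to the
characteristic foliation and contractible in $W$, has area $A(\eta)>0$;
\item[(iii)] if $H$ displaces $M$ and $M$ has restricted contact type,
$\eta$ can be chosen so that $0<A(\eta)\leq\|H\|$.
\end{enumerate}
When $W$ is exact, (ii) implies that the leaf-wise Liouville class of $M$
is non-zero.

We prove that every displacing Hamiltonian $H$ gives rise to such a loop
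with
$$
\Delta<A(\eta)\leq\|H\|,
$$
where $\Delta>0$ does not depend on $H$; see Theorem \ref{thm:main}. We do
not need $W$ to be wide, $c_1$ to vanish on $\pi_2(W)$, or $M$ to have
contact type.

\subsection{Earlier proofs}
For $W=\R^{2n}$, parts (ii) and (iii) go back to Bolle, \cite{Bo1,Bo2}.
The argument in \cite{Gi1} uses filtered Floer homology and action
selectors to find connecting trajectories for non-degenerate
Hamiltonians. It then extracts a trajectory for a degenerate Hamiltonian
by an analysis of limit sets. Part (iii) requires in addition a Sard-type
lemma for the leaf-wise length spectrum and a limit over shrinking
neighborhoods of $M$.

Part (i) was extended to many non-aspherical manifolds by Kerman,
\cite{Ke}, using Hofer's geometry and chain maps defined by Floer caps,
and by Usher, \cite{Us}, using the boundary depth of the Floer complex.
In \cite{Gi2}, Ginzburg obtained the area bound of (iii) for stable
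submanifolds, up to an arbitrarily small error, together with bounds on
the Maslov index. We do not recover the index bounds or the
non-aspherical results.

The closest predecessor of our statement is Kang's \cite[Theorem D]{Ka}.
It bounds the area of a leaf-wise loop on a stable $M$ by the displacement
energy when $W$ is closed or convex at infinity. Its proof extends the
argument of Cieliebak, Frauenfelder and Paternain for hypersurfaces,
\cite[Theorem 4.9]{CFP}, and is based on the Rabinowitz action functional.
There the Floer equation is coupled to differential equations for Lagrange
multipliers, and the multipliers have to be bounded before any compactness
theorem applies. In \cite{Ka} a further step is needed because the
functions defining $M$ exist only near $M$.

\subsection{The method}
We work with the ordinary Floer equation on the sphere, for one fixed
almost complex structure which need not be adapted to $M$. There are no
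chain complexes, spectral invariants, Conley--Zehnder indices, gluing
theorems or Lagrange multipliers, and periodic orbits are never perturbed.
Two elementary observations take their place.

Let $K$ be a tall bump function around $M$ whose support is displaced by
$H$. The first observation is that $K$ can be turned on in the presence
of $H$ without raising the action. Indeed, the cost of increasing $K$ is
incurred only by loops that meet $\supp K$. These loops are far from being
periodic orbits, so the gradient flow lowers their action at a definite
rate, and this pays the cost if $K$ grows slowly. As a result, $K$ has a
one-periodic orbit of action at most $\|H\|$, capped by a solution of the
Floer equation. The second observation is that, when the profile of $K$ has
a convex tail, the projection of this orbit to $M$ already satisfies both
area bounds.

Several ingredients are borrowed. Finding periodic orbits by stretching
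perturbed holomorphic spheres is Gromov's method, \cite{Gr}; see
\cite[Section 9.1]{MS}. It is a classical remark that composing with a
flow whose support is displaced creates no fixed points; see \cite{HZ}.
Displacement is used to bound a gradient from below in
\cite[Lemma 3.9]{CF}, and slow homotopies appear, for example, in \cite{Oh}
and \cite{CF}. The estimate of length by energy is Bolle's, \cite{Bo2}, in
the form given to it in \cite[Section 6]{Gi1}. It was applied to homotopy
trajectories in \cite{Ke} and in a remark in \cite[Section 6]{Gi1}, in both
cases to prove (i). Reading the action off a tangent line to the profile
is standard in symplectic homology; see, e.g., \cite{Vi}. To the best of
our knowledge, what is new is the use of Lemma \ref{lemma:displ} in place
of the Floer-homological energy--capacity argument, and the use of a convex
tail to obtain (ii) and (iii) from the resulting orbit.

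\subsection{Organization of the paper}
Section \ref{sec:statements} contains the definitions and the statement
of the theorem. In Section \ref{sec:floer} we fix conventions and recall
the standard analytic facts. The key step, Proposition \ref{prop:orbit},
is carried out in Section \ref{sec:orbits}, and the theorem is deduced from
it in Section \ref{sec:proof}.

\section{Stable coisotropic submanifolds and their displacement}
\label{sec:statements}

\subsection{Stability and leaf-wise geodesics}
\label{sec:stable}
Let $M$ be a non-empty closed coisotropic submanifold of codimension $k$ in
a symplectic manifold $(W^{2n},\omega)$. We assume $k\geq 1$, since for
$k=0$ no Hamiltonian displaces $M$. Write $\omega_0=\omega|_M$. The
characteristic foliation $\FF$ is defined by $T\FF=\ker\omega_0$ and has
dimension $k$.

\begin{Definition}[\cite{Bo1,Bo2,Gi1}]
We call $M$ \emph{stable} if it carries one-forms
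$\alpha_1,\ldots,\alpha_k$ such that $T\FF\subset\ker d\alpha_i$ for every
$i$ and $\alpha_1\wedge\cdots\wedge\alpha_k\wedge\omega_0^{n-k}$ is a
volume form.
\end{Definition}

Fix such forms and regard $\alpha=(\alpha_1,\ldots,\alpha_k)$ as an
$\R^k$-valued form. A vector in $T\FF\cap\ker\alpha$ annihilates the volume
form and so is zero. Hence for every $\tau\in\R^k$ there is a unique vector
field $Y_\tau$ tangent to $\FF$ with $\alpha(Y_\tau)=\tau$. A \emph{closed
leaf-wise geodesic} is a loop $\eta\colon S^1=\R/\Z\to M$ satisfying
$\dot\eta=Y_\tau(\eta)$ for some $\tau$, and $|\tau|$ is its \emph{length}.
(These are the closed geodesics of the flat metric $\sum\alpha_i^2$ on the
leaves, although we do not use this.)

\begin{Lemma}[cf.\ \cite{Bo2,Gi1}]
\label{lemma:short}
There is $\ell_M>0$ such that every non-constant closed leaf-wise geodesic
has length at least $\ell_M$.
\end{Lemma}

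\begin{proof}
Let $\psi_\tau$ be the time-one map of $Y_\tau$. The map
$(y,\tau)\mapsto(y,\psi_\tau(y))$ from $M\times\R^k$ to $M\times M$ is
injective on the compact set $M\times\{0\}$ and is an immersion at its
points. It is therefore injective on $M\times\{|\tau|<\ell_M\}$ for some
$\ell_M>0$. On this set, $\psi_\tau(y)=y$ forces $\tau=0$.
\end{proof}

Next we recall Bolle's normal form. Let $p=(p_1,\ldots,p_k)$ be the
coordinates on $\R^k$. The form
\begin{equation}
\label{eq:normal}
\omega_0+\sum_i d(p_i\alpha_i)
=\omega_0+\sum_i dp_i\wedge\alpha_i+\sum_i p_i\,d\alpha_i
\end{equation}
on $M\times\R^k$ is symplectic near $M\times\{0\}$, and $M\times\{0\}$ is
coisotropic. By the coisotropic neighborhood theorem, \cite{Go}, if two
coisotropic embeddings of $M$ induce the same two-form, then the identity
of $M$ extends to a symplectomorphism of neighborhoods. Thus, for some
$R>0$, we may identify a neighborhood of $M$ in $W$ with $U_R$, where
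$U_r=M\times\{|p|<r\}$, so that $\omega$ is given by \eqref{eq:normal}.

Our sign convention for Hamiltonian vector fields is $i_{X_F}\omega=-dF$.
By stability, $i_{Y_\tau}\omega=-\sum\tau_i\,dp_i$ on $U_R$. Hence, for a
function $K$ of $p$ alone,
\begin{equation}
\label{eq:XK}
X_K=Y_{\nabla K(p)}\quad\text{on } M\times\{p\}.
\end{equation}

\subsection{The displacement theorem}
\label{sec:theorem}
Throughout the paper we assume that $\omega|_{\pi_2(W)}=0$ and that $W$ is
\emph{geometrically bounded}; see \cite{Si}. The latter means that there
are an almost complex structure $J$ and a complete metric $g$, with
sectional curvature bounded above and injectivity radius bounded away from
zero, such that
$$
\omega(\xi,J\xi)\geq c_1|\xi|_g^2
\quad\text{and}\quad
|\omega(\xi,\zeta)|\leq c_2|\xi|_g|\zeta|_g
$$
for some positive constants $c_1,c_2$. Every closed symplectic manifold is
geometrically bounded. We fix $J$ and $g$ once and for all.

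For a contractible loop $\gamma$ set $A(\gamma)=-\int_z\omega$, where $z$
is any disc bounded by $\gamma$. (The sign is that of \cite{Gi1}; it
changes when the loop is reversed.) For a compactly supported Hamiltonian
$H\colon[0,1]\times W\to\R$, let $\varphi_H$ be the time-one map and let
$$
\|H\|=\int_0^1\big(\max H_t-\min H_t\big)\,dt .
$$
We say that $H$ \emph{displaces} a set $Z$ if
$\varphi_H(Z)\cap Z=\emptyset$.

\begin{Theorem}
\label{thm:main}
Let $W$ be closed or geometrically bounded, with $\omega|_{\pi_2(W)}=0$,
and let $M\subset W$ be a closed, stable, coisotropic submanifold. There is
a constant $\Delta>0$ with the following property. Whenever a compactly
supported Hamiltonian $H$ displaces $M$, there is a closed leaf-wise
geodesic $\eta$, contractible in $W$, such that
$$
\Delta<A(\eta)\leq\|H\|.
$$
\end{Theorem}

Since $\eta$ is tangent to $\FF$, we immediately obtain

\begin{Corollary}[{\cite[Theorem 2.7]{Gi1}}]
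Assertions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Section \ref{sec:intro}
hold.
\end{Corollary}

\section{The Floer equation on the sphere}
\label{sec:floer}

The material of this section is standard, and none of it involves
coisotropic submanifolds or displacement.

\subsection{Notation and conventions}
We measure tangent vectors by the norm $|\xi|^2=\omega(\xi,J\xi)$, for
which $|J\xi|=|\xi|$. The corresponding $L^2$-norm of a vector field along
a loop is denoted by $\|\cdot\|_2$. The action of a Hamiltonian
$F\colon S^1\times W\to\R$ on a contractible loop $\gamma$ is
$$
A_F(\gamma)=A(\gamma)+\int_{S^1}F_t(\gamma(t))\,dt .
$$

\begin{Lemma}
\label{lemma:AA}
Let $F^j\to F$ be a $C^\infty$-convergent sequence of Hamiltonians supported
in a common compact set. Let $v_j$ be smooth loops, all meeting a fixed
compact set, with $\|\dot v_j-X_{F^j}(v_j)\|_2\to0$. Then a subsequence
converges uniformly to a one-periodic orbit $\gamma$ of $F$. Along this
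subsequence, $\int_{v_j}\beta\to\int_\gamma\beta$ for every one-form
$\beta$. If the $v_j$ are contractible, then so is $\gamma$, and
$A(v_j)\to A(\gamma)$.
\end{Lemma}

\begin{proof}
The norms $\|\dot v_j\|_2$ are bounded. So the loops have bounded length,
lie in a compact set, and are equicontinuous. By the Arzel\`a--Ascoli
theorem a subsequence converges uniformly. In local charts the limit
$\gamma$ satisfies the integral form of $\dot\gamma=X_F(\gamma)$, so it is a
smooth orbit. For large $j$, the short geodesics from $\gamma(t)$ to
$v_j(t)$ sweep out a cylinder. Its area tends to zero because the lengths of
the loops are bounded. The remaining claims follow by integrating $d\beta$
and $\omega$ over this cylinder.
\end{proof}

View $S^2$ as the cylinder $\R\times S^1$, with holomorphic coordinate
$s+it$, completed by two points $\pm\infty$. Let
$G\colon\R\times S^1\times W\to\R$ be a smooth function with compact support,
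written $G^s_t(y)$. By a \emph{Floer sphere} for $G$ we mean a smooth map
$u\colon S^2\to W$ such that, on the cylinder,
\begin{equation}
\label{eq:floer}
\p_tu-X_{G^s_t}(u)=J\p_su .
\end{equation}
We write $u(s)$ for the loop $u(s,\cdot)$ and $D_s$ for the disc
$\big([s,\infty)\times S^1\big)\cup\{+\infty\}$. The energy of $u$ is
$E(u)=\int_\R\|\p_su\|_2^2\,ds$. By \eqref{eq:floer},
\begin{equation}
\label{eq:density}
\omega(\p_su,\p_tu)=|\p_su|^2+dG^s_t(\p_su).
\end{equation}
The oriented boundary of $u|_{D_s}$ is $u(s)$ traversed backwards, so
$$
a(s):=A_{G^s}(u(s))=\int_{D_s}u^*\omega+\int_{S^1}G^s_t(u(s,t))\,dt .
$$
Differentiating and using \eqref{eq:density}, we obtain
\begin{equation}
\label{eq:da}
a'(s)=-\|\p_su\|_2^2+\int_{S^1}(\p_sG^s_t)(u(s,t))\,dt,
\qquad a(\pm\infty)=0 .
\end{equation}
Here $a(-\infty)=\int_{S^2}u^*\omega$ vanishes because
$\omega|_{\pi_2(W)}=0$. In particular,
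\begin{equation}
\label{eq:energy}
E(u)=\int_\R\int_{S^1}(\p_sG^s_t)(u(s,t))\,dt\,ds .
\end{equation}

\subsection{Monotonicity and existence}
We quote the monotonicity lemma in the following form.

\begin{Lemma}[{\cite{Gr}, \cite[Proposition 4.3.1]{Si}}]
\label{lemma:mono}
There are constants $\delta_0,c_0>0$ with the following property. Let $B$
be an open $g$-ball of radius $\delta\leq\delta_0$ and let $\Sigma$ be a
compact connected Riemann surface, possibly with boundary. Suppose that a
non-constant smooth map $u\colon\Sigma\to W$ is $J$-holomorphic on
$u^{-1}(B)$, passes through the center of $B$, and satisfies
$u(\p\Sigma)\cap B=\emptyset$. Then
$\int_{u^{-1}(B)}u^*\omega\geq c_0\delta^2$.
\end{Lemma}

If $X_G$ vanishes on $B$, a solution of \eqref{eq:floer} is $J$-holomorphic
on $u^{-1}(B)$, and by \eqref{eq:density} its area there equals its energy
there. This has the usual consequence:
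\begin{itemize}
\item[($*$)] \emph{Let $Z\subset W$ be a compact set containing the supports
of all $G^s_t$. A Floer sphere that meets $Z$ and has energy at most $E$ lies
in a compact set depending only on $Z$ and $E$.}
\end{itemize}
Indeed, if the sphere reaches distance $2m\delta_0$ from $Z$, it passes
through the centers of $m$ disjoint balls of radius $\delta_0$ that miss $Z$.
Hence $mc_0\delta_0^2\leq E$, and ($*$) follows from completeness of $g$.

The second fact is due to Gromov, \cite[Section 2.3]{Gr}; see also
\cite[Chapter 8 and Section 9.1]{MS}. We recall how it follows from the basic
Fredholm and compactness theory, as presented in \cite[Chapters 3 and 4]{MS}.

\begin{Theorem}[Gromov]
\label{thm:gromov}
For every compactly supported $G$ and every $x\in W$ there is a Floer sphere
$u$ for $G$ with $u(+\infty)=x$.
\end{Theorem}

\begin{proof}
Let $\CM$ be the space of pairs $(\sigma,u)$, where $\sigma\in[0,1]$ and $u$
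is a null-homotopic Floer sphere for $\sigma G$ with $u(+\infty)=x$. By
\eqref{eq:energy} and ($*$), these spheres have bounded energy and lie in a
common compact set. Their derivatives are uniformly bounded, for otherwise
rescaling and removal of singularities would produce a non-constant
$J$-holomorphic sphere, contradicting $\omega|_{\pi_2(W)}=0$. By elliptic
regularity, $\CM$ is compact.

The space $\CM$ is the zero set of a Fredholm section. Since $u^*TW$ is
trivial, the index for fixed $\sigma$, with the point constraint, is
$2n-2n=0$. For $\sigma=0$ the energy vanishes, so the constant map is the only
solution. It is regular, because the linearized operator is $\bar\p$ on maps
$S^2\to\C^n$ vanishing at $+\infty$, which is an isomorphism. If there were no
solution for $\sigma=1$, a small generic perturbation of the section over
$0<\sigma<1$ would turn $\CM$ into a compact one-manifold with exactly one
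boundary point. This is impossible.
\end{proof}

\section{Displacement and periodic orbits}
\label{sec:orbits}

The following proposition is the core of the paper.

\begin{Proposition}
\label{prop:orbit}
Let $K\colon W\to[0,\infty)$ be a smooth function with compact support,
constant near a point $x$. Suppose that a compactly supported Hamiltonian $H$
displaces $\supp K$. Let $\beta$ be an $\R^k$-valued one-form on $W$ and $c>0$
a constant such that
\begin{equation}
\label{eq:beta}
i_{X_K}d\beta=0
\quad\text{and}\quad
|d\beta(\xi,J\xi)|\leq c|\xi|^2\ \text{ for all }\xi\in TW .
\end{equation}
Then $K$ has a contractible one-periodic orbit $\gamma$ with
\begin{equation}
\label{eq:orbit}
\frac1c\left|\int_\gamma\beta\right|\leq A_K(\gamma)\leq\|H\| .
\end{equation}
Moreover, $A_K(\gamma)>0$ unless $\gamma$ passes through $x$.
\end{Proposition}

\emph{Outline of the proof.} We take a Floer sphere through $x$ for a family
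$G^s$ that turns $H$ on, slowly turns $K$ on, turns $H$ off, waits for a long
time, and turns $K$ off. The first and third stages together raise the action
by at most $\|H\|$, and the other stages do not raise it. During the wait, some
loop $u(s)$ must come close to an orbit of $K$.

To prepare, reparametrize $H$ in time so that $H_t=0$ for $t$ outside a compact
subset of $(1/2,1)$. This changes neither $\varphi_H$ nor $\|H\|$. Choose a
smooth function $\kappa\geq0$ on $S^1$, supported in $(0,1/2)$, with integral
one. For $\lambda\in[0,1]$ set
$$
F^\lambda_t=H_t+\lambda\kappa(t)K .
$$
The displacement hypothesis is used only in the next lemma.

\begin{Lemma}
\label{lemma:displ}
There is a constant $C>0$, depending on $H$ and $K$, such that for every smooth
loop $v$ and every $\lambda\in[0,1]$,
$$
\int_{S^1}\kappa(t)K(v(t))\,dt\leq C\,\|\dot v-X_{F^\lambda}(v)\|_2^2 .
$$
\end{Lemma}

\begin{proof}
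Otherwise there are loops $v_j$ and numbers $\lambda_j$ with
$$
j\,\|\dot v_j-X_{F^{\lambda_j}}(v_j)\|_2^2
<\int_{S^1}\kappa(t)K(v_j(t))\,dt\leq\max K .
$$
The integral is then positive, so $v_j(t_j)\in\supp K$ for some
$t_j\in[0,1/2]$. Passing to a subsequence and applying Lemma \ref{lemma:AA}, we
obtain a one-periodic orbit $\gamma$ of some $F^\lambda$ with
$\gamma(t_0)\in\supp K$ for some $t_0\in[0,1/2]$. During $[0,1/2]$ this orbit
follows the flow of $K$, which preserves $\supp K$. So both $\gamma(0)$ and
$\gamma(1/2)$ lie in $\supp K$. But
$\varphi_H(\gamma(1/2))=\gamma(1)=\gamma(0)$, which is impossible since $H$
displaces $\supp K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Put $L=2C$. For a positive integer $N$, let
$$
G^s_t=\mu(s)H_t+\lambda(s)\kappa(t)K,
$$
where $\mu,\lambda\colon\R\to[0,1]$ are smooth, compactly supported, and vary
only as follows:
\begin{itemize}
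\item on $[-L-2,-L-1]$, $\mu$ increases from $0$ to $1$;
\item on $[-L-1,-1]$, $\lambda$ increases from $0$ to $1$, with
$\lambda'\leq1/C$;
\item on $[-1,0]$, $\mu$ decreases from $1$ to $0$;
\item on $[N,N+1]$, $\lambda$ decreases from $1$ to $0$.
\end{itemize}
Theorem \ref{thm:gromov} provides a Floer sphere $u=u_N$ for $G$ with
$u(+\infty)=x$. By \eqref{eq:da},
\begin{equation}
\label{eq:da2}
a'(s)=-\|\p_su\|_2^2+\lambda'(s)\int_{S^1}\kappa K(u)\,dt
+\mu'(s)\int_{S^1}H_t(u)\,dt .
\end{equation}

\emph{The action bound.} Wherever $\lambda'>0$ we have $G^s=F^{\lambda(s)}$, and
hence $\|\p_su\|_2=\|\p_tu-X_{F^{\lambda(s)}}(u)\|_2$ by \eqref{eq:floer}. Since
$\lambda'\leq1/C$, Lemma \ref{lemma:displ} shows that the first two terms on the
right of \eqref{eq:da2} have non-positive sum. The same is true wherever
$\lambda'\leq0$, because $K\geq0$. Integrating over $(-\infty,0]$, we get
$$
a(0)\leq\int_{-\infty}^0\mu'(s)\int_{S^1}H_t(u)\,dt\,ds
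\leq\int_{S^1}\max H_t\,dt-\int_{S^1}\min H_t\,dt=\|H\| .
$$
For $s\geq0$ we have $\mu'=0$ and $\lambda'\leq0$, so $a'\leq-\|\p_su\|_2^2$. As
$a(+\infty)=0$, it follows that
\begin{equation}
\label{eq:tail}
\int_{s_0}^\infty\|\p_su\|_2^2\,ds\leq a(s_0)\leq\|H\|
\quad\text{for all } s_0\geq0 .
\end{equation}

\emph{Bolle's estimate.} For $s\geq0$ the field $X_G$ is a multiple of $X_K$. By
\eqref{eq:floer} and \eqref{eq:beta},
$$
|d\beta(\p_su,\p_tu)|=|d\beta(\p_su,J\p_su)|\leq c|\p_su|^2 .
$$
Stokes' formula on $D_{s_0}$ and \eqref{eq:tail} now give
\begin{equation}
\label{eq:bolle}
\frac1c\left|\int_{u(s_0)}\beta\right|\leq a(s_0)\leq\|H\|
\quad\text{for all } s_0\geq0 .
\end{equation}

\emph{The orbit.} On $[0,N]$ we have $G^s=\kappa K$. By \eqref{eq:tail} with
$s_0=0$, there is $s_N\in[0,N]$ such that the contractible loop $v_N=u_N(s_N)$
satisfies
$$
\|\dot v_N-X_{\kappa K}(v_N)\|_2^2=\|\p_su_N(s_N)\|_2^2\leq\|H\|/N .
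$$
By \eqref{eq:energy}, $E(u_N)\leq\|H\|+\max K$, so by ($*$) all $v_N$ lie in one
compact set. By Lemma \ref{lemma:AA}, a subsequence converges to a contractible
one-periodic orbit of $\kappa K$. This orbit has the form
$t\mapsto\gamma\big(\int_0^t\kappa\big)$ for a one-periodic orbit $\gamma$ of
$K$. The reparametrization affects neither areas nor integrals of one-forms, and
$K$ is constant along $\gamma$. Thus, along the subsequence,
$$
a(s_N)=A_{\kappa K}(v_N)\to A_K(\gamma)
\quad\text{and}\quad
\int_{v_N}\beta\to\int_\gamma\beta ,
$$
and \eqref{eq:orbit} follows from \eqref{eq:bolle}.

Finally, suppose that $\gamma$ misses $x$. Choose a ball $B$ centered at $x$, of
radius $\delta\leq\delta_0$, on which $K$ is constant and whose closure misses
$\gamma$. For large $N$ in the subsequence, $v_N$ misses $B$, and Lemma
\ref{lemma:mono} applies to the restriction of $u_N$ to $D_{s_N}$. Together with
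\eqref{eq:tail} it gives $a(s_N)\geq c_0\delta^2$. Hence
$A_K(\gamma)\geq c_0\delta^2>0$.
\end{proof}

\section{Area bounds for stable submanifolds}
\label{sec:proof}

It remains to apply Proposition \ref{prop:orbit} to a suitable function of $|p|$
on the neighborhood $U_R$ from Section \ref{sec:stable}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Following Bolle, let $\beta=\chi(|p|)\,\alpha$, where $\chi$ is a smooth function
equal to one on $[0,R/2]$ and to zero near $R$, and extend $\beta$ by zero to
$W$. Since $\beta$ has compact support, there is $c>0$ such that
$|d\beta(\xi,J\xi)|\leq c|\xi|^2$ for all $\xi$. With $\ell_M$ as in Lemma
\ref{lemma:short}, set
$$
\Delta=\frac{\ell_M}{2c}.
$$

\emph{The function $K$.} Now let $H$ displace $M$. Fix $r>0$ so small that
$$
r<\frac R2,\qquad r<\frac1{2c},\qquad\text{and $H$ displaces $\overline{U}_r$.}
$$
A closed leaf-wise geodesic is determined by $(\eta(0),\tau)$. So those that are
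contractible in $W$ and have length at most $c\|H\|$ form a compact set in the
$C^1$-topology, and $|A|$ is bounded on this set by a constant $A_0$. Choose a
smooth non-increasing function $f\colon[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item $f$ is constant near $0$ and vanishes on $[r,\infty)$;
\item $f$ is convex on $[r/2,\infty)$;
\item $f(r/2)>\|H\|+A_0$.
\end{itemize}
Let $K=f(|p|)$ on $U_R$ and $K=0$ elsewhere, and pick any $x\in M$. Outside $U_r$
we have $X_K=0$. On $U_r$ we have $d\beta=d\alpha$, so $i_{X_K}d\beta=0$ by
\eqref{eq:XK} and stability. Hence Proposition \ref{prop:orbit} applies and
yields an orbit $\gamma$.

\emph{The action of $\gamma$.} An orbit outside $U_r$ is constant, has zero
action and misses $x$, which the proposition excludes. So, by \eqref{eq:XK},
$\gamma(t)=(\eta(t),p)$, where $\rho:=|p|<r$ and $\eta$ is a closed leaf-wise
geodesic with $\tau=\nabla K(p)$. Its length is $\ell=|\tau|=-f'(\rho)$, and
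$\langle p,\tau\rangle=-\rho\ell$. Since $\int_\gamma\beta=\tau$, the inequalities
\eqref{eq:orbit} read
\begin{equation}
\label{eq:length}
\ell/c\leq A_K(\gamma)\leq\|H\| .
\end{equation}
The cylinder $(\sigma,t)\mapsto(\eta(t),\sigma p)$, $\sigma\in[0,1]$, joins $\eta$
to $\gamma$, and by \eqref{eq:normal} the integral of $\omega$ over it is
$\langle p,\tau\rangle$. Therefore $\eta$ is contractible in $W$ and
$A(\gamma)=A(\eta)+\rho\ell$. Thus
\begin{equation}
\label{eq:action}
A_K(\gamma)=A(\eta)+f(\rho)+\rho\ell .
\end{equation}

\emph{The area of $\eta$.} By \eqref{eq:length} we have $\ell\leq c\|H\|$, so
$|A(\eta)|\leq A_0$. Then \eqref{eq:length} and \eqref{eq:action} give
$f(\rho)\leq\|H\|+A_0<f(r/2)$, and hence $\rho>r/2$. In particular, $\gamma$ misses
$x$, and so $A_K(\gamma)>0$. Furthermore, $f$ is convex on $[\rho,r]$, so that
$0=f(r)\geq f(\rho)-(r-\rho)\ell$. Hence $0\leq f(\rho)+\rho\ell\leq r\ell$, and
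\eqref{eq:action} yields
\begin{equation}
\label{eq:final}
A_K(\gamma)-r\ell\leq A(\eta)\leq A_K(\gamma).
\end{equation}
If $\eta$ were constant, we would have $\ell=0=A(\eta)$, and \eqref{eq:final} would
contradict $A_K(\gamma)>0$. Therefore $\ell\geq\ell_M$ by Lemma \ref{lemma:short}.
Combining \eqref{eq:length} and \eqref{eq:final}, we conclude that
$$
\Delta=\frac{\ell_M}{2c}<\Big(\frac1c-r\Big)\ell\leq A(\eta)\leq\|H\| ,
$$
as required.
\end{proof}

\end{document}
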